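\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}\,}
\newcommand{\one}{{\bf 1}}
\newcommand{\ia}{{\rm (i)}}
\newcommand{\ib}{{\rm (ii)}}
\newcommand{\ic}{{\rm (iii)}}
\newcommand{\fin}{\hfill $//$\medskip}

\title{A Faber--Krahn improvement of the boundary Hardy--Rellich
inequalities and their constants on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how well piecewise polynomials can approximate the best constant in Hardy--Rellich
inequalities involving the distance to the boundary of a convex domain in $\R^N$. With $n$ cells of aspect ratio
at most $\sigma$ and degree at most $k$, the error is at least $(c+o(1))/\log^2(n^{1/(N-1)}\sigma k^2)$, wherever
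the cells are placed. The constant $c$ is explicit and best possible. The proof rests on a sharp improvement of the
inequalities in terms of quasihyperbolic volume.

\medskip

\noindent {\bf AMS Subject Classification:} 26D10 (35P15, 65N25, 65N30, 65N50)\newline
{\bf Keywords:} Hardy inequality, Rellich inequality, best constants, Faber--Krahn inequality, adaptive finite elements
\end{abstract}

\section{Introduction}

Della Pietra, Fantuzzi, Ignat, Masiello, Paoli and Zuazua \cite{DP} studied how fast the finite element
method finds the best constant in Hardy's inequality. For continuous piecewise linear functions on a uniform mesh
of size $h$, vanishing at the origin, they obtained
\begin{equation}
\min_u\frac{\int_0^1|u'|^2dx}{\int_0^1x^{-2}u^2dx}=\frac14+\frac{\pi^2+o(1)}{\log^2h}\; .
\label{dp}
\end{equation}
They found the same order for the weight $|x|^{-2}$ in the unit ball of $\R^3$, and Ignat and Zuazua \cite{IZ}
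proved it in all dimensions $N\geq 3$. The fractional and the critical inequalities have since been treated by
Dima and Ignat \cite{DI} and by Dima \cite{Di}.

These results concern linear elements, quasi-uniform meshes and a weight that is singular at one point. They leave
open the other classical form of the inequality, where the weight is singular on the whole boundary of a domain.
They also do not tell whether local refinement, stretched cells or a high polynomial degree can cure the slow
convergence. Our purpose is to answer this question for the boundary inequality, in all dimensions $N\geq2$ and for
derivatives of any order. We know of no earlier rate of convergence in this setting.

Let $N\geq 2$, $m\geq 1$ and $1<p<\infty$. Let $\Omega\subset\R^N$ be a bounded domain and put
$d(x)=\dist(x,\partial\Omega)$. Our standing hypothesis is:
\[
\begin{array}{l}
\mbox{either $\Omega$ is convex,}\\
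\mbox{or $m=1$ and $\partial\Omega$ is $C^2$ with non-negative mean curvature.}
\end{array}
\]
Functions are real-valued. We measure derivatives of order $m$ in the rotation invariant norm
\[
|D^mu|^p=\frac{1}{c_*}\int_{S^{N-1}}|\partial_\xi^mu|^pd\xi\; ,\qquad c_*=\int_{S^{N-1}}|\xi_1|^{mp}d\xi\; ,
\]
and we write
\[
E[u]=\int_\Omega|D^mu|^pdx\; ,\qquad H[u]=\int_\Omega\frac{|u|^p}{d^{mp}}dx\; ,\qquad u\in W^{m,p}_0(\Omega).
\]
If $m=1$ then $E[u]=\int_\Omega|\nabla u|^pdx$. If $p=2$ then $E$ is the quadratic form of $(-\Delta)^m$, by
Plancherel's theorem. These are the two cases of main interest; in the remaining ones we make no claim about the
$L^p$ norm of $\Delta^{m/2}u$. Finally we set
\begin{equation}
a_j=j-\frac1p\; ,\qquad A=\prod_{j=1}^ma_j^p\; ,\qquad B=\frac{p-1}{2p}\,A\sum_{j=1}^ma_j^{-2}\; .
\label{AB}
\end{equation}

The Hardy--Rellich inequality states that
\begin{equation}
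E[u]\geq A\,H[u]\; ,\qquad u\in W^{m,p}_0(\Omega),
\label{HR}
\end{equation}
and $A$ is the best constant; see \cite{MMP,BFT,LLL} for $m=1$ and \cite{O} for $p=2$. The number $B$ is known
as the sharp coefficient of the remainder term with weight $d^{-mp}\log^{-2}(1/d)$ \cite{BM,BFT,B1}; its value
for general $m$ and $p$ was identified in \cite{B2}. There are also remainders that depend on the Euclidean volume
of $\Omega$ \cite{HHL,T}. Near the boundary all these remainders are negligible compared with $H[u]$. They
therefore give no information on adapted meshes, which may be concentrated at an arbitrarily small scale.

We shall use instead the quasihyperbolic volume
\[
V(S)=\int_Sd^{-N}dx\; ,\qquad S\subset\Omega ,
\]
which is invariant under similarities. Throughout the paper $C$ denotes positive constants that depend only
on $N$, $m$ and $p$.

\begin{theorem}
{\bf (Faber--Krahn improvement)} Let $L\geq 2$ and let $S\subset\Omega$ be a Borel set with $V(S)\leq e^{(N-1)L}$.
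Then
\begin{equation}
E[u]\geq\Big(A+\frac{4\pi^2B}{L^2}-C\,\frac{\log L}{L^3}\Big)H[u]
\label{FK}
\end{equation}
for every $u\in W^{m,p}_0(\Omega)$ that vanishes outside $S$. More generally, (\ref{FK}) holds whenever
\begin{equation}
\int_{\Omega\setminus S}|D^mu|^pdx\leq L^{-3p}E[u]\; .
\label{almost}
\end{equation}
\label{thm:fk}
\end{theorem}

For $m=1$, $p=2$ and a half-space, $V$ is the hyperbolic volume. The first assertion then follows from the
Faber--Krahn inequality of hyperbolic space and the asymptotics of the first eigenvalue of large balls \cite{S}.
Our proof does not use symmetrization.

We now turn to meshes. By a {\em cell} we mean a non-empty open convex subset of $\Omega$, and its {\em aspect ratio}
is its diameter divided by its inradius. Given integers $n,k\geq1$ and a number $\sigma\geq 2$, consider the
non-zero functions $u\in W^{m,p}_0(\Omega)$ with the following property: there are at most $n$ disjoint cells of
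aspect ratio at most $\sigma$ such that $u$ is a polynomial of degree at most $k$ on each of them and $u=0$ almost
everywhere outside them. We denote by $A(n,\sigma,k)$ the infimum of $E[u]/H[u]$ over all such functions.
Thus the mesh is optimized together with the function. The cells need not meet face to face or fill $\Omega$,
and their sizes are unrestricted.

\begin{theorem}
{\bf (lower bound on arbitrary meshes)} If
\begin{equation}
L:=\log\big(n^{1/(N-1)}\sigma k^2\big)\geq 2\; ,
\label{L}
\end{equation}
then
\[
A(n,\sigma,k)\geq A+\frac{4\pi^2B}{L^2}-C\,\frac{\log L}{L^3}\; .
\]
\label{thm:mesh}
\end{theorem}

Our third theorem shows that both results are sharp in every admissible domain.

\begin{theorem}
{\bf (optimality)} There exist $L_0=L_0(N,m,p)$ and $\sigma_0=\sigma_0(N)$ such that the following hold for
$L\geq L_0$, with $A_L=A+4\pi^2BL^{-2}+CL^{-3}\log L$.

$\ia$ There is a non-zero $u\in C^\infty_c(\Omega)$ with $V({\rm supp}\,u)\leq e^{(N-1)L}$ and $E[u]\leq A_LH[u]$.

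$\ib$ Let $L$ be given by (\ref{L}), where $k\geq 2mN$ and $\sigma\geq\sigma_0$. If $\sigma\leq L^5$ or $n\geq L^5$,
then $A(n,\sigma,k)\leq A_L$.

$\ic$ Let $L$ be given by (\ref{L}), where $m=k=1$ and $\sigma_0\leq\sigma\leq L^5$. Then $A(n,\sigma,1)\leq A_L$,
even if only face-to-face simplicial meshes are admitted.
\label{thm:opt}
\end{theorem}

Theorems \ref{thm:mesh} and \ref{thm:opt} have the following consequences.

\medskip

{\bf Example 1} (local refinement). Fix $\sigma\geq\sigma_0$ and $k\geq2mN$; if $m=1$, any $k\geq1$ is allowed. Then
\[
A(n,\sigma,k)-A\sim\frac{4\pi^2B(N-1)^2}{\log^2n}\; ,\qquad n\to\infty .
\]
Hence no adaptive strategy on shape-regular meshes gives more than logarithmic convergence. The best possible error
is asymptotic to $\pi^2(N-1)^2/\log^2n$ for the Hardy constant $1/4$, and to $\frac52\pi^2(N-1)^2/\log^2n$ for the
Rellich constant $9/16$.

{\bf Example 2} (high degree). For fixed $n$ and $\sigma\geq\sigma_0$ the error is asymptotic to $\pi^2B/\log^2k$.
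Suppose next that both $n$ and $k$ may vary, subject to the bound $nk^N\leq M$, which limits the number of polynomial
coefficients. Since $1/(N-1)\leq2/N$, the best error is asymptotic to $\pi^2BN^2/\log^2M$.

{\bf Example 3} (stretched cells). For fixed $k$, an error $O(n^{-\alpha})$ with $\alpha>0$ requires
$\sigma\geq\exp(cn^{\alpha/2})$ for some $c>0$. Such cells do give algebraic rates: if $k=2mN$ and
$\sigma=\exp(n^{1/6})$, the error is asymptotic to $4\pi^2Bn^{-1/3}$.

\medskip

Theorems \ref{thm:fk} and \ref{thm:mesh} are proved in Section 2. We cover $\Omega$ by segments issuing from the
boundary, and show that on each of them only an interval of logarithmic length about $L$ matters.
Section 3 contains the test functions and meshes needed for Theorem \ref{thm:opt}.

\section{The lower bounds}

We start in one dimension. With $\partial=d/dt$ we define
\[
P=\prod_{j=1}^m(1+a_j^{-1}\partial)=1+c_1\partial+c_2\partial^2+\ldots\; ,\qquad
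P^*=\prod_{j=1}^m(1-a_j^{-1}\partial)\; ,
\]
and
\[
\gamma=\sum_{j=1}^ma_j^{-2}=c_1^2-2c_2\; ,\qquad \kappa=\frac{2(p-1)}{p}\,\gamma=\frac{4B}{A}\; .
\]
The next lemma is a second-order expansion of the kind used in \cite[Section 3]{B2}.

\begin{lemma}
Let $g>0$ be smooth and put $y=g'/g$, $G=g^{2/p}$. Suppose that at some point $|y^{(j)}|\leq M_0\rho^{j+1}$
for $0\leq j\leq2m$. If $\rho$ is small enough, depending on $M_0$, $m$ and $p$, then at that point
\begin{eqnarray}
(PG)^p&=&g^2\big\{1+2c_1y+2c_2y'+(\kappa+4c_2)y^2+O(\rho^3)\big\}\; ,\label{exp1}\\
P^*\big((PG)^{p-1}\big)&=&G^{p-1}\big\{1-\kappa(y'+y^2)+O(\rho^3)\big\}\; ,\label{exp2}
\end{eqnarray}
with constants depending only on $M_0$, $m$ and $p$. Moreover, any subproduct of $P$ applied to $G$, and any subproduct
of $P^*$ applied to $(PG)^{p-1}$, is positive there.
\label{lem:exp}
\end{lemma}
{\em Proof.} Let $\beta=G'/G=2y/p$ and give $\beta^{(j)}$ the weight $j+1$. A monomial of weight $i$ is $O(\rho^i)$,
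and differentiation raises the weight by one. The quotient $G^{(i)}/G$ is a polynomial of weight $i$. Hence
$PG/G=1+c_1\beta+c_2(\beta'+\beta^2)+O(\rho^3)$, and so
\begin{equation}
\log\frac{PG}{G}=c_1\beta+c_2\beta'-\frac\gamma2\beta^2+O(\rho^3)\; .
\label{log}
\end{equation}
Multiplying by $p$ and exponentiating gives (\ref{exp1}). The logarithmic derivative $\tilde\beta$ of
$\Psi=(PG)^{p-1}$ satisfies $\tilde\beta^{(j)}=O(\rho^{j+1})$ for $j\leq m$, as well as
\[
\tilde\beta=(p-1)(\beta+c_1\beta')+O(\rho^3)\; ,\qquad\tilde\beta'=(p-1)\beta'+O(\rho^3)\; .
\]
The computation that gave (\ref{log}) now gives
\[
\log\frac{P^*\Psi}{\Psi}=-c_1\tilde\beta+c_2\tilde\beta'-\frac\gamma2\tilde\beta^2+O(\rho^3)\; .
\]
Adding $p-1$ times (\ref{log}) we find
\[
\log\frac{P^*\Psi}{G^{p-1}}=-(p-1)\gamma\Big(\beta'+\frac p2\beta^2\Big)+O(\rho^3)\; ,
\]
which is (\ref{exp2}). The subproducts have the form $G(1+O(\rho))$ and $\Psi(1+O(\rho))$. \fin

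For a function $f$ on an interval $(0,b)$ we put
\[
Rf(s)=\frac{1}{s^m}\int_0^s\frac{(s-\tau)^{m-1}}{(m-1)!}f(\tau)\,d\tau\; .
\]
Part $\ia$ below is classical. For $m=1$, bounds of the order stated in part $\ic$ have been obtained in \cite{G}.

\begin{prop}
Let $J$ be positive and non-increasing on $(0,b)$, and let $\|\cdot\|$ be the norm of $L^p((0,b),J\,ds)$.

$\ia$ For all $f$ we have $A\|Rf\|^p\leq\|f\|^p$.

$\ib$ If $f$ vanishes outside a set $X$ with $\int_Xds/s\leq\eta$, then $\|Rf\|\leq C\eta^{1-1/p}\|f\|$.

$\ic$ If $f$ vanishes on $(0,\ell)$ and $\Lambda\geq\Lambda_0(m,p)$, then
\[
\lambda(\Lambda)\,\|\one_{\{s\leq\ell e^\Lambda\}}Rf\|^p\leq\|f\|^p\; ,\quad\mbox{where}\quad
\lambda(\Lambda)=A+\frac{4\pi^2B}{(\Lambda+C\log\Lambda)^2}\; .
\]
\label{prop:1d}
\end{prop}
{\em Proof.} The monotonicity of $J$ gives $J^{1/p}|Rf|\leq R(J^{1/p}|f|)$. We may therefore assume that $J=1$,
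$f\geq0$ and $b=\infty$, and by scaling that $\ell=1$. Write $s=e^t$ and $f(s)=s^{-1/p}F(t)$. Let $K_j$ be
convolution with the probability density $a_je^{-a_jt}\one_{\{t>0\}}$. The primitive of $s^{a_j-1}F(t)$ with
respect to $s$ is $a_j^{-1}s^{a_j}K_jF(t)$, so
\[
Rf(s)=A^{-1/p}s^{-1/p}KF(t)\; ,\qquad K=K_m\cdots K_1\; .
\]
Each $K_j$ is a contraction of $L^p(\R)$, which proves $\ia$. The inequalities of Young and H\"older give
$\|K_1F\|_p\leq C\|F\|_1\leq C\eta^{1-1/p}\|F\|_p$, which proves $\ib$.

For $\ic$ we apply Schur's test on $[0,\Lambda]$. Let $M\geq1$ and $0<\omega\leq\delta\leq1/(2M)$, and solve
\[
y'=-z-Mz^{3/2}\; ,\qquad z=y^2+\omega^2\; ,\qquad y(0)=\delta\; .
\]
As long as $|y|\leq\delta$ we have $M\sqrt z\leq1$. Repeated differentiation then gives
$|y^{(j)}|\leq Cz^{(j+1)/2}$ for $j\leq2m$, with $C$ independent of $M$. We take $g=\exp(\int_0^ty)$, $G=g^{2/p}$ and
$\Phi=PG$. For small $\delta$, Lemma \ref{lem:exp} applies with $\rho=\sqrt z$, and (\ref{exp2}) yields
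\begin{equation}
P^*(\Phi^{p-1})\geq G^{p-1}\big\{1+\kappa\omega^2+(\kappa M-C)z^{3/2}\big\}\geq(1+\kappa\omega^2)G^{p-1}\; .
\label{super}
\end{equation}
Here we have fixed first $M$ and then $\delta$, in terms of $m$ and $p$ only. The solution stays in
$[-\delta,\delta]$ for a time
\[
\int_{-\delta}^\delta\frac{dy}{z+Mz^{3/2}}\geq\int_{-\delta}^\delta\Big(\frac1z-\frac{M}{\sqrt z}\Big)dy
\geq\frac\pi\omega-\frac2\delta-2M\log\frac{3\delta}{\omega}\; .
\]
This exceeds $\Lambda$ if $\omega=\pi/(\Lambda+3M\log\Lambda)$ and $\Lambda$ is large.

We now regard the $K_j$ as operators on $[0,\Lambda]$, with adjoints $K_j^*$. For a positive function $w$,
integration by parts gives
\begin{eqnarray*}
K_j(1+a_j^{-1}\partial)w&=&w-w(0)e^{-a_jt}\;\leq\; w\; ,\\
K_j^*(1-a_j^{-1}\partial)w&=&w-w(\Lambda)e^{-a_j(\Lambda-t)}\;\leq\; w\; .
\end{eqnarray*}
By the last assertion of Lemma \ref{lem:exp} these inequalities can be iterated. Thus $K\Phi\leq G$ and, in view of
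(\ref{super}), $(1+\kappa\omega^2)K^*(G^{p-1})\leq\Phi^{p-1}$. H\"older's inequality gives
$(KF)^p\leq(K\Phi)^{p-1}K(F^p\Phi^{1-p})$, and hence
\[
\int_0^\Lambda(KF)^pdt\leq\int_0^\Lambda F^p\Phi^{1-p}K^*(G^{p-1})\,dt
\leq\frac{1}{1+\kappa\omega^2}\int_0^\Lambda F^pdt\; .
\]
Since $A\kappa=4B$, this proves $\ic$. \fin

We next cover $\Omega$ by segments. In the convex case this is the averaging over directions introduced by
Davies \cite{Da} and used in \cite{O,T}.

\begin{lemma}
There is a measure space $(\Gamma,\mu)$ of segments in $\Omega$ with the following properties. Each segment is
parametrized by arc length, $x=x(s)$, $0<s<b$, from an endpoint on $\partial\Omega$, and carries a positive
non-increasing function $J(s)$. The measure $d\nu=J\,ds\,d\mu$ satisfies
\begin{eqnarray}
\int\varphi(x)\,d\nu&\leq&C\int_\Omega\varphi\,dx\; ,\label{s1}\\
\int\varphi(x)s^{-mp}d\nu&\geq&\int_\Omega\varphi\,d^{-mp}dx\; ,\label{s2}\\
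\int\varphi(x)|\partial_s^mu|^pd\nu&\leq&\int_\Omega\varphi\,|D^mu|^pdx\label{s3}
\end{eqnarray}
for all Borel functions $\varphi\geq0$ on $\Omega$ and all $u\in W^{m,p}_0(\Omega)$.
\label{lem:seg}
\end{lemma}
{\em Proof.} Let $\Omega$ be convex. For each $\xi\in S^{N-1}$ we cut every chord parallel to $\xi$ at its midpoint.
We let $\Gamma$ consist of the resulting halves, with $J=1$ and $d\mu=c_*^{-1}dy\,d\xi$, where $y\in\xi^\perp$ labels
the chord. Then (\ref{s1}) and (\ref{s3}) follow from Fubini's theorem. Given $x\in\Omega$, let $\zeta$ be the unit
vector pointing to a nearest boundary point. The hyperplane through that point orthogonal to $\zeta$ supports
$\Omega$. Hence the parameter $s$ of $x$ on the half-chord parallel to $\xi$ satisfies $s|\xi\cdot\zeta|\leq d(x)$.
Integrating over $\xi$ we obtain (\ref{s2}).

Let now $m=1$ and let $\partial\Omega$ be $C^2$, with principal curvatures $\kappa_i$ satisfying $\sum\kappa_i\geq0$.
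We take the inner normals up to their cut points, with $\mu$ the surface measure and $J=\prod(1-s\kappa_i)$.
Then $s=d(x)$ and $\nu$ corresponds to Lebesgue measure on $\Omega$; see \cite{CM} for this change of variables.
This gives (\ref{s1})--(\ref{s3}). Finally,
$J'/J=-\sum\kappa_i/(1-s\kappa_i)\leq-\sum\kappa_i\leq0$. \fin

Note that $s\geq d(x)$ on every segment. If $u\in C^\infty_c(\Omega)$ and $f=\partial_s^mu$, then
\begin{equation}
s^{-m}u=Rf
\label{rep}
\end{equation}
on every segment. By density, Lemma \ref{lem:seg} and Proposition \ref{prop:1d} $\ia$, the same holds $\nu$-almost
everywhere for $u\in W^{m,p}_0(\Omega)$. In particular we recover (\ref{HR}) for all $m$ and $p$.

The segments do not interact in this argument. The following lemma brings in the derivatives across them.

\begin{lemma}
For every $\nu$-measurable set $Z$ and every $u\in W^{m,p}_0(\Omega)$,
\[
\int_Z\frac{|u|^p}{s^{mp}}\,d\nu\leq C\Big(\int_Zs^{-N}d\nu\Big)^{1/N}E[u]\; .
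\]
\label{lem:sob}
\end{lemma}
{\em Proof.} It is enough to consider $u\in C^\infty_c(\Omega)$. Let $w=|u|^pd^{1-mp}$. As $s\geq d$, we have
$|u|^ps^{-mp}\leq w/s$. By H\"older's inequality and (\ref{s1}) it suffices to bound the norm of $w$ in
$L^{N/(N-1)}(\Omega)$. The $L^1$ Sobolev inequality gives
\[
\|w\|_{N/(N-1)}\leq C\int_\Omega|\nabla w|\,dx
\leq C\,H[u]+C\int_\Omega\frac{|\nabla u|^p}{d^{(m-1)p}}dx\; .
\]
Both terms are at most $CE[u]$. For the first this is (\ref{HR}). For the second it is trivial if $m=1$,
and otherwise it is (\ref{HR}) of order $m-1$ applied to the first derivatives of $u$. \fin

{\bf Proof of Theorem \ref{thm:fk}.} By (\ref{HR}) we may assume that $L$ is large. If $u$ vanishes outside $S$ then so
does $D^mu$, almost everywhere, so it is enough to assume (\ref{almost}). Let $p'=p/(p-1)$ and
\[
\eta=L^{-3p'}\; ,\qquad\Lambda=L+\frac{3p'+3pN}{N-1}\log L\; .
\]
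For each segment we put $v=\int_0^b\one_S(x(s))s^{-N}J\,ds$. By (\ref{s1}),
\begin{equation}
\int_\Gamma v\,d\mu\leq C\,V(S)\leq Ce^{(N-1)L}\; .
\label{v}
\end{equation}
In particular $v$ is finite on almost every segment. On such a segment the function
$s\mapsto\int_0^s\one_S(x(\tau))\,d\tau/\tau$ is finite and continuous on $[0,b)$. Let $\ell\in(0,b]$ be the
supremum of the points where it does not exceed $\eta$. This number depends measurably on the segment, and we define
\[
Z=\{s>\ell e^\Lambda\}\; .
\]

We first estimate the contribution of $Z$. If a segment meets $Z$, then $\ell<b$. Therefore
$\int_0^\ell\one_S\,ds/s=\eta$, and so $v\geq\eta\,\ell^{1-N}J(\ell)$. Using once more that $J$ is non-increasing, we get
\[
\int_{\ell e^\Lambda}^bs^{-N}J\,ds\leq J(\ell)\,\ell^{1-N}e^{-(N-1)\Lambda}\leq\eta^{-1}e^{-(N-1)\Lambda}v\; .
\]
By (\ref{v}) and the choice of $\Lambda$ it follows that $\int_Zs^{-N}d\nu\leq CL^{-3pN}$. Writing $\|\cdot\|$ for the
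norm of $L^p(\nu)$, we conclude from Lemma \ref{lem:sob} that
\begin{equation}
\|\one_Z\,s^{-m}u\|\leq CL^{-3}E[u]^{1/p}\; .
\label{onZ}
\end{equation}

Outside $Z$ we use (\ref{rep}). We split $f=\partial_s^mu$ into
\[
f_1=f\one_{\{s>\ell\}}\; ,\qquad f_2=f\one_{\{s\leq\ell\}}\one_S\; ,\qquad
f_3=f\one_{\{s\leq\ell\}}\one_{\Omega\setminus S}\; .
\]
By (\ref{s3}) and (\ref{almost}) we have $\|f\|^p\leq E[u]$ and $\|f_3\|^p\leq L^{-3p}E[u]$. On each segment we apply
parts $\ic$, $\ib$ and $\ia$ of Proposition \ref{prop:1d} to $f_1$, $f_2$ and $f_3$ respectively. After integration
over $\Gamma$ this gives
\[
\|\one_{Z^c}Rf_1\|\leq\lambda(\Lambda)^{-1/p}E[u]^{1/p}\; ,\qquad\|Rf_2\|+\|Rf_3\|\leq CL^{-3}E[u]^{1/p}\; .
\]
Together with (\ref{s2}) and (\ref{onZ}), these bounds imply
\[
H[u]^{1/p}\leq\|s^{-m}u\|\leq\big(\lambda(\Lambda)^{-1/p}+CL^{-3}\big)E[u]^{1/p}\; .
\]
Since $\lambda(\Lambda)=A+4\pi^2BL^{-2}+O(L^{-3}\log L)$, we obtain (\ref{FK}). \fin

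A cell that touches $\partial\Omega$ may have infinite quasihyperbolic volume. We therefore remove from each cell a thin
shell, on which polynomials cannot concentrate.

\begin{lemma}
Let $T$ be a cell of aspect ratio at most $\sigma$, let $x_T$ be the centre of a largest inscribed ball, and put
$T_\theta=x_T+(1-\theta)(T-x_T)$, where $0<\theta\leq1/2$. Then
\[
V(T_\theta)\leq C(\sigma/\theta)^{N-1}\qquad\mbox{and}\qquad
\int_{T\setminus T_\theta}|q|^pdx\leq Ck^2\theta\int_T|q|^pdx
\]
for every polynomial $q$ of degree at most $k$.
\label{lem:cell}
\end{lemma}
{\em Proof.} Let $r$ be the inradius. We write $x=x_T+\tau(y-x_T)$ with $y\in\partial T$ and $0<\tau<1$. Then
$dx=\tau^{N-1}d\tau\,d\varpi(y)$, where $\varpi$ is a measure on $\partial T$ of total mass $N|T|$. By convexity $T$ contains
the ball with centre $x$ and radius $(1-\tau)r$, so $d(x)\geq(1-\tau)r$. Hence
\[
V(T_\theta)\leq N|T|r^{-N}\int_0^{1-\theta}(1-\tau)^{-N}d\tau\leq2|T|r^{-N}\theta^{1-N}\; .
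\]
The level sets of the distance to $\partial T$ in $T$ are convex surfaces, of area at most $C(\diam T)^{N-1}$. The coarea
formula gives $|T|\leq Cr(\sigma r)^{N-1}$, and the first estimate follows.

Let $q_0$ be a polynomial of degree at most $k$ in one variable, and let $Q$ be the maximum of $|q_0|$ on $[1/2,1]$.
By Markov's inequality $|q_0'|\leq4k^2Q$ there. Thus $|q_0|\geq Q/2$ on a subinterval of length $1/(8k^2)$, and
\[
\int_{1-\theta}^1|q_0|^p\tau^{N-1}d\tau\leq\theta Q^p\leq Ck^2\theta\int_{1/2}^1|q_0|^p\tau^{N-1}d\tau\; .
\]
We apply this along each ray and integrate with respect to $\varpi$. \fin

{\bf Proof of Theorem \ref{thm:mesh}.} Again we may assume that $L$ is large. Let $u$ be admissible in the definition
of $A(n,\sigma,k)$. We take $\theta=k^{-2}L^{-3p-1}$ and let $S$ be the union of the sets $T_\theta$ over the cells
of $u$. By Lemma \ref{lem:cell},
\[
V(S)\leq Cn(\sigma/\theta)^{N-1}\leq e^{(N-1)L'}\; ,\qquad L'=L+(3p+2)\log L\; .
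\]
Outside the cells $D^mu=0$ almost everywhere. On each cell we apply the second estimate of the lemma to
$q=\partial_\xi^mu$ and integrate over $\xi$. This gives
\[
\int_{\Omega\setminus S}|D^mu|^pdx\leq CL^{-3p-1}E[u]\leq(L')^{-3p}E[u]\; .
\]
The result now follows from Theorem \ref{thm:fk}, with $L'$ in place of $L$. \fin

\section{Optimality of the lower bounds}

The constructions are carried out in the half-space $\R^N_+=\{(x',x_N):x_N>0\}$, where $d=x_N$. We write $E_+$, $H_+$
and $V_+$ for the corresponding quantities. The first lemma transfers them to $\Omega$.

\begin{lemma}
Let $u\in W^{m,p}(\R^N)$ be non-zero and supported in $[0,1]^N$, and let $\epsilon>0$. There is a similarity $\Theta$
mapping $[0,1]^N$ into $\Omega$ such that $U=u\circ\Theta^{-1}$ satisfies
\[
\frac{E[U]}{H[U]}\leq\frac{E_+[u]}{H_+[u]}+\epsilon\; .
\]
If ${\rm supp}\,u\subset\R^N_+$, we can also arrange that $V({\rm supp}\,U)\leq V_+({\rm supp}\,u)+\epsilon$.
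\label{lem:tr}
\end{lemma}
{\em Proof.} We first translate the cube slightly upwards. This preserves $E_+$ and does not increase $V_+$. By monotone
convergence it changes $H_+$ as little as we wish. Next we choose $x_0\in\partial\Omega$ nearest to some point of
$\Omega$. At $x_0$ there is an interior tangent ball and, by our hypothesis on $\Omega$, also an exterior one. After a
rotation, $x_0+\rho x$ therefore lies in $\Omega$ for small $\rho$, and $d(x_0+\rho x)/\rho\to x_N$ as $\rho\to0$,
uniformly on compact subsets of $\R^N_+$. The quotient and the volume are invariant under similarities, so it suffices
to take $\rho$ small. \fin

Similarities preserve degrees and aspect ratios. It is therefore enough to prove Theorem \ref{thm:opt} in $\R^N_+$,
with functions and cells contained in the unit cube. From now on $L$ is large and
\[
\Lambda=L-20\log L\; ,\qquad s_0=L^{-3}e^{-\Lambda}=L^{17}e^{-L}\; .
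\]
The constant $C$ in the definition of $A_L$ may increase from one step to the next.

\begin{lemma}
There is $\psi\in C^\infty_c(s_0,L^{-3})$ such that $|\psi^{(j)}(s)|\leq Cs^{m-j-1/p}$ for $0\leq j\leq m+1$, and
\[
\int_0^1\frac{|\psi|^p}{s^{mp}}\,ds=\frac\Lambda2+O(1)\; ,\qquad
\int_0^1|\psi^{(m)}|^pds\leq A_L\int_0^1\frac{|\psi|^p}{s^{mp}}\,ds\; .
\]
\label{lem:psi}
\end{lemma}
{\em Proof.} Let $\omega=\pi/\Lambda$, $g(t)=\sin\omega t$ and $G=g^{2/p}$ on $(0,\Lambda)$. Let
$\chi\in C^\infty_c(1,\Lambda-1)$ be equal to one on $[2,\Lambda-2]$, with derivatives bounded independently of $\Lambda$.
We set
\[
\psi(s)=s^{m-1/p}(\chi G)(t)\; ,\qquad t=\log(s/s_0)\; .
\]
Then $\psi^{(m)}=A^{1/p}s^{-1/p}P(\chi G)$. The function $y=g'/g=\omega\cot\omega t$ satisfies
$|y^{(j)}|\leq C\rho^{j+1}$ for $j\leq 2m$, where $1/\rho=\min(t,\Lambda-t)$. This gives the pointwise bounds.

Within a bounded distance of the endpoints, $|\chi G|^p$ and $|P(\chi G)|^p$ are $O(\Lambda^{-2})$. In particular
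$\int|\chi G|^pdt=\Lambda/2+O(\Lambda^{-2})$. On the remaining interval $[C,\Lambda-C]$ we use (\ref{exp1}).
There $g^2y$ has integral zero by symmetry, $g^2y'=-\omega^2$, $g^2y^2=\omega^2\cos^2\omega t$ and
$g^2\rho^3\leq\omega^2\rho$. Hence
\begin{eqnarray*}
\int_0^\Lambda|P(\chi G)|^pdt&=&\frac\Lambda2-2c_2\omega^2\Lambda+(\kappa+4c_2)\omega^2\frac\Lambda2
+O\Big(\frac{\log\Lambda}{\Lambda^2}\Big)\\
&=&\frac\Lambda2\Big\{1+\frac{\kappa\pi^2}{\Lambda^2}+O\Big(\frac{\log\Lambda}{\Lambda^3}\Big)\Big\}\; .
\end{eqnarray*}
The lemma follows because $A\kappa=4B$ and $\Lambda=L+O(\log L)$. \fin

We shall also need the weighted Jackson inequality \cite[Theorems 2.1.1 and 7.2.1]{DT}: for $f\in C^1[a,b]$ and
$r\geq1$ there is a polynomial $q$ of degree at most $r$ such that
\begin{equation}
\|f-q\|_{L^p(a,b)}\leq\frac Cr\,\big\|\sqrt{(s-a)(b-s)}\,f'\big\|_{L^p(a,b)}\; .
\label{jack}
\end{equation}

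{\bf Proof of Theorem \ref{thm:opt}.} Let $\phi\in W^{m,p}_0((0,1)^{N-1})$ be a non-zero function, to be chosen in terms of
$N$ and $m$ only, and let
\[
u(x)=\phi(x')\psi(x_N)\; .
\]
The purely vertical part of $D^mu$ has norm $|\phi\,\psi^{(m)}|$, by our choice of $c_*$. All other components involve
$\psi^{(j)}$ with $j<m$, and $\|\psi^{(j)}\|_p\leq L^{-3}\|\psi^{(m)}\|_p$ because of the length of the support of $\psi$.
Hence Lemma \ref{lem:psi} gives $E_+[u]\leq A_LH_+[u]$, and both sides are of order $L$.

Proposition \ref{prop:1d} $\ia$, applied on vertical lines, shows that $H_+\leq CE_+$. By the triangle inequality, the
bound $E_+[\tilde u]\leq A_LH_+[\tilde u]$ therefore holds for every $\tilde u\in W^{m,p}_0((0,1)^N)$ such that
\begin{equation}
E_+[\tilde u-u]^{1/p}\leq CL^{-3+1/p}\; .
\label{close}
\end{equation}

{\em Part $\ia$.} We take $\phi\in C^\infty_c((0,1)^{N-1})$. Then $V_+({\rm supp}\,u)\leq s_0^{1-N}<e^{(N-1)L}$, as required.

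{\em Part $\ib$.} We take $\phi=\prod_{i<N}(x_i(1-x_i))^m$ and $\sigma_0\geq4\sqrt N$. Let
\[
\delta=L^{-3}\; ,\qquad Q=(n/L^5)^{1/(N-1)}\; ,\qquad h_0=\frac{L^3}{\sigma Q}\; .
\]
If $n\geq L^5$ and $h_0<1$, let $I$ be the largest integer with $(1+\delta)^{-I}\geq h_0$. Otherwise let $I=0$.
We put $h=(1+\delta)^{-I}$. In the first case $h\leq2h_0$. In the second case the hypothesis implies that
$\sigma n^{1/(N-1)}\leq L^{10}$. In both cases, therefore,
\begin{equation}
h/k^2\leq L^{10}e^{-L}=L^{-7}s_0\; .
\label{hk}
\end{equation}

We divide $(0,1)$ at the points $(1+\delta)^{-i}$, $0\leq i\leq I$, and the unit cube into the corresponding horizontal
slabs. Let $\sigma'=\sigma/(4\sqrt N)\geq1$. A slab of thickness $l$ is cut into congruent boxes of height $l$ and
horizontal side $1/\lceil1/(\sigma'l)\rceil$. This side lies between $l/2$ and $\sigma'l$, so the boxes have aspect
ratio at most $\sigma$. If $I=0$ there is a single box. Otherwise $Q\geq1$ and $l\geq\delta h_0=1/(\sigma Q)$, so each
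slab contains at most $CQ^{N-1}$ boxes. Moreover $I\leq CL^4$, since $h_0\geq e^{-L}$. The number of boxes is then at
most $CL^4Q^{N-1}=Cn/L\leq n$.

Let $f=\psi^{(m)}$ and $r=k-m(2N-1)$. Then $r\geq m$ and $r\geq k/(2N)$. We apply (\ref{jack}) on each interval of the
partition. The weight is at most $\sqrt{hs}$ on $(0,h)$ and at most $\delta s$ on the other intervals. Since $f$ is
supported in $[s_0,L^{-3}]$ and $|f'|\leq Cs^{-1-1/p}$, we obtain a piecewise polynomial $\tilde f$ of degree at most
$r$ with
\[
\|f-\tilde f\|_{L^p(0,1)}\leq\frac Ck\Big(\frac{h}{s_0}\Big)^{1/2}+C\delta\Lambda^{1/p}\leq CL^{-3+1/p}\; ,
\]
where we have used (\ref{hk}). We subtract from $\tilde f$ its $L^2(0,1)$ projection onto the polynomials of degree less
than $m$. This projection is bounded on $L^p(0,1)$ and annihilates $f$, so the last estimate remains valid. The $m$-fold
primitive $\tilde\psi$ of $\tilde f$, taken from the origin, now belongs to $W^{m,p}_0(0,1)$. The function
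$\tilde u=\phi(x')\tilde\psi(x_N)$ satisfies (\ref{close}), and on each box it is a polynomial of degree at most
$2m(N-1)+r+m=k$.

{\em Part $\ic$.} We take $\phi$ as in part $\ia$ and let $\delta$ be a power of two with $L^{-3}/2<\delta\leq L^{-3}$.
For each $j\geq1$ with $2^{1-j}>s_0$ we divide the slab $[0,1]^{N-1}\times[2^{-j},2^{1-j}]$ into cubes of side $\delta2^{-j}$.
On the interface between two slabs we use the faces of the smaller cubes. We triangulate all faces in order of increasing
dimension, ending with the cubes themselves, by joining the centre of each to the simplices of its boundary. The result
is a face-to-face triangulation. Up to similarity its simplices belong to a finite list depending only on $N$, so their
aspect ratios are bounded by some $\sigma_0(N)$. Since $\sigma\leq L^5$, their number is at most
\[
C\delta^{-N}s_0^{1-N}\leq CL^{3N-17(N-1)}\sigma^{N-1}n\leq CL^{3N-12(N-1)}n\leq n\; .
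\]
Let $\tilde u$ be the piecewise linear interpolant of $u$, extended by zero. It is continuous because $u$ vanishes on the
boundary of the triangulated region. The second derivatives of $u$ are bounded by $Cx_N^{-1-1/p}$, and the simplex
containing $x$ has diameter at most $C\delta x_N$. Hence $|\nabla(\tilde u-u)|\leq C\delta x_N^{-1/p}$. Integration over
the part of the unit cube where $x_N>s_0/2$ gives (\ref{close}). \fin

\end{document}
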